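\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\m}{\mathfrak{m}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\bf BOTTOM JACK AND MACDONALD FUNCTIONS}\\[10pt]
{\small December 2026\\ MR Subject Classifications: 05E05, 05A17}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Expand a Jack function with parameter $\alpha>0$, or a Macdonald function with $q=t^\alpha$, in power sums, and keep the terms with the fewest factors. For $\alpha=1$ these are the bottom Schur functions, for whose span Clifford and Stanley found a basis. We find a basis whenever $\alpha$ or $1/\alpha$ is an integer $b$. The dimension is then the number of partitions of $n$ whose parts differ by at least $2b$. For every other $\alpha$ no formula of this kind holds, but for rational $\alpha$ the dimension lies between two such numbers.

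In the integer case we also keep the $j$ lowest degrees. For rank $k$ we give a basis when $j\le kb+1$, show that this range is optimal for that basis, and find the dimension asymptotically for all larger $j$. For $j=2$ we give a basis for all ranks together.
\end{abstract}

\section{Introduction}

Let $\lambda$ be a partition of $n$ with $\ell(\lambda)$ parts, identified with its diagram $\{(i,j):1\le j\le\lambda_i\}$. For real $\alpha>0$ define the \emph{rank} of $\lambda$ by
$$\rk(\lambda)=\#\{(i,j)\in\lambda:\ i-1=\alpha(j-1)\}.$$
When $\alpha=1$ this is the Durfee rank. It is then the least number of factors in a product of power sums occurring in the Schur function $s_\lambda$.

Stanley \cite{St02} called the sum of these shortest terms the bottom Schur function $\hat s_\lambda$. Clifford and Stanley \cite[Theorem 4.3]{CS} proved that among the $\hat s_\lambda$ of rank $k$, those with $\ell(\lambda)=k$ form a basis for the span. Summing over $k$ gives a Rogers--Ramanujan number, which counts partitions with parts differing by at least 2. They also considered the $j$ lowest degrees and conjectured a basis for $j=2$. (A separate question of theirs, on the transition from power sums to monomials, is the subject of \cite{Ch}.)

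We extend their theorem to Jack and Macdonald functions. Their proof uses border strips and the Jacobi--Trudi determinant. Ours uses instead the ideals spanned by shapes containing a given rectangle, which Sergeev and Veselov described as kernels of specializations \cite{SV05,SV09}. The geometric progressions substituted in Section~\ref{s:bottom} are also taken from \cite[Section 5]{SV09}. In the Schur case, gap conditions on leading monomials are familiar from ideals of Hankel minors \cite{Co}. Rectangular Jack functions at $\alpha=1/b$ were related to hyperdeterminants and even powers of the Vandermonde determinant in \cite{BBL,Mat}.

In Section~\ref{s:bottom} we show that the lowest degree is always the rank. In Sections~\ref{s:span} and~\ref{s:dim} we give a spanning set and bounds on the dimension for every rational $\alpha$. When $\alpha=1/b$ the spanning set is a basis and the bounds coincide; the case $\alpha=b$ follows by duality. Thus the gap 2 of Schur functions becomes $2b$, and in particular 4 for zonal polynomials. In Section~\ref{s:j} we extend the basis theorem to the $j$ lowest degrees for $j\le kb+1$, and obtain an asymptotic formula for all other $j$. Sections~\ref{s:cond} and~\ref{s:two} treat $j=2$ with all ranks together. The basis proposed in \cite{CS} turns out to need additional elements exactly when $b\ge2$.

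We do not obtain the exact dimension for rational $\alpha$ when neither $\alpha$ nor $1/\alpha$ is an integer, nor for $j>kb+1$.

\section{Definitions}

Our reference is \cite[Ch.~VI]{Mac}. Let $\Lambda=\mathbb{R}[p_1,p_2,\ldots]$, and let $\Lambda^n$ be the span of the $p_\mu$ with $\mu\vdash n$; throughout $n\ge1$. The word \emph{degree}, applied to $\Lambda$, refers to $\deg p_r=1$. Let $\tau_d f$ be the sum of the terms of $f$ of degree at most $d$. Let $\m$ be the ideal of functions without constant term, so that $\ker\tau_d=\m^{d+1}$. Write $\partial_r=\partial/\partial p_r$. We order the monomials $p_\mu$ lexicographically by $\mu$. This order is compatible with multiplication, and the largest monomial of $f$ is its \emph{leading monomial}.

Fix $\alpha>0$ and $0<t\le1$, and put $q=t^\alpha$. Set $\theta_r=(1-q^r)/(1-t^r)$ if $t<1$, and $\theta_r=\alpha$ if $t=1$. The functions $P_\lambda$ are unitriangular in the monomial symmetric functions with respect to dominance, and orthogonal for
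$$\langle p_\lambda,p_\mu\rangle=\delta_{\lambda\mu}z_\lambda\prod_i\theta_{\lambda_i}.$$
For $t<1$ they are the Macdonald functions. For $t=1$ they are the Jack functions, which are their limits as $t\to1$ with $\alpha$ fixed. For $\alpha=1$ they are the Schur functions. The dual basis $Q_\lambda$ consists of positive multiples of the $P_\lambda$. Put
$$\tilde p_r=\frac{p_r}{r\theta_r},\qquad g(z)=\sum_{r\ge0}g_rz^r=\exp\sum_{r\ge1}\tilde p_rz^r .$$
Multiplication by $\tilde p_r$ is adjoint to $\partial_r$. The $g_r$ $(r\ge1)$ freely generate $\Lambda$, as do the elementary symmetric functions $e_r$. Hence $\m^d$ is spanned by the $g_\mu$, and also by the $e_\mu$, with $\ell(\mu)\ge d$.

The \emph{bottom function} $\hat P_\lambda$ is the part of $P_\lambda$ of lowest degree. For example, when $\alpha=2$ and $t=1$, the zonal polynomial $P_{222}$ is proportional to
\begin{align*}
&p_1^6+15p_2^2p_1^2-20p_3p_1^3+30p_2^3-60p_3p_2p_1+30p_4p_1^2\\
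&\qquad+40p_3^2-60p_4p_2+24p_5p_1,
\end{align*}
so $\hat P_{222}$ is proportional to $6p_5p_1-15p_4p_2+10p_3^2$.

We use three standard facts \cite[VI, Sections 5--7 and 10]{Mac}.
\begin{enumerate}
\item[(F1)] Define skew functions by $\langle P_{\lambda/\mu},f\rangle=\langle P_\lambda,Q_\mu f\rangle$. They vanish unless $\mu\subseteq\lambda$, and $P_\lambda(x,y)=\sum_\mu P_\mu(x)P_{\lambda/\mu}(y)$. Moreover $P_{\lambda/\mu}=\sum_T\psi_Tx^T$, summed over semistandard tableaux of shape $\lambda/\mu$. The weight $\psi_T$ is a product over the successive horizontal strips $\sigma/\pi$ of $T$. A strip contributes $c_\pi(s)/c_\sigma(s)$ for each square $s\in\sigma$ whose row meets the strip and whose column does not. Here $c_\sigma(s)>0$ depends only on the arm and leg lengths of $s$ in $\sigma$.

\item[(F2)] The automorphism $p_r\mapsto(-1)^{r-1}\theta_rp_r$ sends $P_{\lambda/\mu}$ to a positive multiple $Q'_{\lambda'/\mu'}$ of the skew function of the conjugate shape, with $q,t$ interchanged and $\alpha$ replaced by $1/\alpha$.

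\item[(F3)] For $t<1$, the substitution $p_r=(1-u^r)/(1-t^r)$ sends $P_\lambda$ to a nonzero constant times $\prod_{(i,j)\in\lambda}(t^{i-1}-uq^{j-1})$. For $t=1$, the substitution $p_r=u$ sends it to a nonzero constant times $\prod_{(i,j)\in\lambda}(u+\alpha(j-1)-(i-1))$.
\end{enumerate}

The automorphism in (F2) only rescales the $p_r$, so our results for $\alpha$ transfer to $1/\alpha$ by conjugating all shapes. The product in (F3) vanishes to order $\rk(\lambda)$ at $u=1$, respectively $u=0$. Taking the first derivative there shows that
\begin{equation}\label{e:pn}
p_{|\lambda|}\text{ occurs in }P_\lambda\iff\rk(\lambda)=1 .
\end{equation}
For irrational $\alpha$, therefore, every $\hat P_\lambda$ is a multiple of $p_{|\lambda|}$.

\emph{Unless otherwise stated, from now on $\alpha=a/b$ with $a,b$ coprime positive integers.} Then $t^a=q^b$, and $\rk(\lambda)>k$ if and only if $(ka+1,kb+1)\in\lambda$.

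\begin{lemma}\label{l:translate}
If $\lambda/\mu$ is a translate of the diagram of a partition $\delta$, then $P_{\lambda/\mu}$ is a positive multiple of $P_\delta$.
\end{lemma}

\begin{proof}
Only squares in the rows of $\lambda/\mu$ contribute to $\psi_T$. Those inside $\lambda/\mu$ contribute exactly as they do for the shape $\delta$. If $s$ lies to the left of $\lambda/\mu$, its column meets no strip. Its contribution therefore telescopes to $c_\mu(s)/c_\lambda(s)$, which does not depend on $T$.
\end{proof}

Let $\varphi_{m,l}$ be the homomorphism on $\Lambda$ given by
$$\varphi_{m,l}(p_r)=x_1^r+\cdots+x_m^r-\theta_r(y_1^r+\cdots+y_l^r).$$
The following description of its kernel is due to Sergeev and Veselov \cite{SV05}, \cite[Theorem 5.6]{SV09}. We recall their argument in our normalization.

\begin{lemma}\label{l:hook}
The kernel of $\varphi_{m,l}$ is spanned by the $P_\lambda$ with $\lambda_{m+1}>l$. The remaining $P_\lambda$ span the same space as the products $g_{r_1}\cdots g_{r_m}e_{s_1}\cdots e_{s_l}$ with $r_i,s_i\ge0$.
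\end{lemma}

\begin{proof}
By (F1) and (F2), $\varphi_{m,l}(P_\lambda)=\sum_\mu P_\mu(x)Q'_{\lambda'/\mu'}(-y)$. A term vanishes unless $\ell(\mu)\le m$ and each row of $\lambda/\mu$ has at most $l$ squares. So the sum vanishes if $\lambda_{m+1}>l$. Otherwise its lexicographically largest monomial is $x_1^{\lambda_1}\cdots x_m^{\lambda_m}y^{\delta'}$, where $\delta=(\lambda_{m+1},\lambda_{m+2},\ldots)$. This monomial determines $\lambda$, so these images are linearly independent.

The products in the statement are, up to sign, the coefficients of the monomials in $x,y$ in $\exp\sum_r\varphi_{m,l}(p_r)\tilde p_r$. The scalar product of this series with $f$ is $\varphi_{m,l}(f)$. Hence they span the orthogonal complement of the kernel.
\end{proof}

Let $I_k$ be the span of the $P_\lambda$ of rank at least $k$. For $k\ge1$ the lemma gives
\begin{equation}\label{e:ideal}
I_k=\ker\varphi_{(k-1)a,(k-1)b}.
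\end{equation}
In particular $I_k$ is an ideal, and $I_1=\m$.

\section{Bottom functions and their leading terms}\label{s:bottom}

\begin{lemma}\label{l:deriv}
For all $k,r\ge1$ we have $\partial_rI_{k+1}\subseteq I_k$. Consequently $I_k\subseteq\m^k$.
\end{lemma}

\begin{proof}
Let $f\in I_{k+1}$. In the identity $\varphi_{ka,kb}(f)=0$, set the last $a$ of the $x$'s equal to $\xi z,tz,\ldots,t^{a-1}z$, and the last $b$ of the $y$'s equal to $z,qz,\ldots,q^{b-1}z$. Since $\sum_{i=0}^{a-1}t^{ir}=\theta_r\sum_{j=0}^{b-1}q^{jr}$, these variables contribute $(\xi^r-1)z^r$ to the image of $p_r$. Differentiating at $\xi=1$ gives
$$\sum_rrz^r\,\varphi_{(k-1)a,(k-1)b}(\partial_rf)=0,$$
so $\partial_rf\in I_k$. It follows that all derivatives of order less than $k$ of an element of $I_k$ lie in $I_1=\m$. This is the second assertion.
\end{proof}

Let $\bar\lambda$ be obtained from $\lambda$ by deleting the first $a$ rows and the first $b$ columns. The deleted squares form the first \emph{thick hook} of $\lambda$. Repeating this operation exhausts $\lambda$ in exactly $k=\rk(\lambda)$ steps. Let $h(\lambda)=(h_1,\ldots,h_k)$ list the sizes of the successive thick hooks. For $\alpha=1$ these are the principal hook lengths, and the next theorem is a classical property of the characters of the symmetric group.

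\begin{theorem}\label{t:lead}
The degree of $\hat P_\lambda$ is $\rk(\lambda)$. Both $P_\lambda$ and $\hat P_\lambda$ have leading monomial $p_{h(\lambda)}$.
\end{theorem}

For example, if $\alpha=2$ then $222$ has rank 2 and $h(222)=(5,1)$, in agreement with the expansion above.

\begin{proof}
Let $\gamma_\eta$ be the coefficient of $p_{|\eta|}$ in $P_\eta$. Then $\tilde p_r=\sum_{\eta\vdash r}\gamma_\eta Q_\eta$, and taking adjoints gives
$$\partial_rP_\lambda=\sum_{\eta\vdash r}\gamma_\eta P_{\lambda/\eta}.$$
By (\ref{e:pn}), only the $\eta\subseteq\lambda$ of rank 1 contribute. These are the nonempty partitions contained in the first thick hook of $\lambda$. Thus $\partial_rP_\lambda=0$ for $r>h_1$. For $r=h_1$ there is a single term, which by Lemma~\ref{l:translate} is a nonzero multiple of $P_{\bar\lambda}$. By induction on the rank, the leading monomial of $P_\lambda$ is $p_{h(\lambda)}$. It has degree $\rk(\lambda)$, and by Lemma~\ref{l:deriv} no term has smaller degree.
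\end{proof}

We also need to control the leading monomials of linear combinations. Put
$$M=ab+a+b-1 .$$

\begin{lemma}\label{l:gap}
Let $f\in I_k\cap\Lambda^n$ with $\tau_kf\ne0$, and let $p_\mu$ be the leading monomial of $\tau_kf$. Then $\mu_i-\mu_{i+1}\ge M$ for $1\le i<k$.
\end{lemma}

\begin{proof}
Apply $\prod_{l\ne i,i+1}\partial_{\mu_l}$ to $f$. By Lemma~\ref{l:deriv} the result lies in $I_2$, and its part of degree 2 has leading monomial $p_{\mu_i}p_{\mu_{i+1}}$. So we may assume $k=2$. With $[r]=1+t+\cdots+t^{r-1}$, write
$$\tau_2f=\sum_{r=1}^{n-1}c_r\,\frac{[r]p_r}{r}\,\frac{[n-r]p_{n-r}}{n-r},\qquad c_r=c_{n-r},$$
and set
$$\Phi(w)=\sum_rc_r(1-w^r)(1-w^{n-r})=(1+w^n)\sum_rc_r-2\sum_rc_rw^r .$$
We claim that $\Phi$ is divisible by $\prod_{i=0}^a\prod_{j=0}^b(w-t^iq^{-j})$.

Suppose first that $t<1$. Fix $i,j$, put $w=t^iq^{-j}$, and take
\begin{align*}
x&=(\xi,\xi t,\ldots,\xi t^{i-1},\ w,wt,\ldots,wt^{a-i-1}),\\
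y&=(\xi w,\xi wq,\ldots,\xi wq^{j-1},\ 1,q,\ldots,q^{b-j-1}).
\end{align*}
Summing the four progressions, and using $wq^j=t^i$ and $wt^{a-i}=q^{b-j}$, gives
$$\varphi_{a,b}(p_r)=\frac{(\xi^r-1)(1-w^r)}{1-t^r}.$$
The coefficient of $(\xi-1)^2$ in $\varphi_{a,b}(f)$ is therefore $\Phi(w)/(1-t)^2$, so $\Phi(w)=0$. The numbers $t^iq^{-j}$ are distinct, except that $(0,0)$ and $(a,b)$ both give 1. Since $(1-w)^2$ visibly divides $\Phi$, the claim follows. For $t=1$ we may take $f=P_\lambda$, as the claim is linear in $f$, and let $t\to1$ in the case just proved.

Thus the nonzero polynomial $\Phi$ has at least $(a+1)(b+1)=M+2$ positive roots, counted with multiplicity. By Descartes' rule of signs it has at least $M+3$ nonzero coefficients. So at least $M+1$ of the $c_r$ are nonzero. All of these have $\mu_2\le r\le\mu_1$, whence $\mu_1-\mu_2\ge M$.
\end{proof}

\section{The space spanned by the bottom functions}\label{s:span}

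Let $B_{n,k}$ be the span of the $\hat P_\lambda$ with $\lambda\vdash n$ and $\rk(\lambda)=k$. By Theorem~\ref{t:lead}, $B_{n,k}=\tau_k(I_k\cap\Lambda^n)$. Only the case $i=0$ of the next lemma is needed in this section.

\begin{lemma}\label{l:reduce}
Let $k\ge1$, $i\ge0$ and $m=(k-1)a+1$. Then $I_k$ is spanned by $I_k\cap\m^{k+i+1}$ together with the $P_\lambda$ for which $\rk(\lambda)\ge k$ and $\lambda_{m+1}\le i$.
\end{lemma}

\begin{proof}
Call this span $U$. Let $\lambda\vdash n$ have rank at least $k$, and write $\lambda=(\nu,\delta)$, where $\nu$ consists of the first $m$ rows. Then $\nu$ has rank $k$. Keeping $n$ fixed, we prove $Q_\lambda\in U$ by downward induction on $|\nu|$.

For any $\gamma\vdash|\delta|$ we have
$$Q_\nu Q_\gamma=\sum_{\kappa\supseteq\nu}\langle P_{\kappa/\nu},Q_\gamma\rangle Q_\kappa .$$
If the first $m$ rows of $\kappa$ strictly contain $\nu$, then $Q_\kappa\in U$ by induction. Lemma~\ref{l:translate} applies to every other $\kappa$. So modulo $U$, the product $Q_\nu Q_\gamma$ is a nonzero multiple of $Q_{(\nu,\gamma)}$ if $\gamma_1\le\nu_m$, and is zero otherwise.

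In particular $Q_\nu Q_\gamma\in U$ whenever $\gamma_1\le i$. Also $Q_\nu\m^{i+1}\subseteq U$, because $I_k$ is an ideal contained in $\m^k$. By Lemma~\ref{l:hook}, the $Q_\gamma$ with $\gamma_1\le i$ span the same space as the $e_\mu$ with $\ell(\mu)\le i$, and this is a complement of $\m^{i+1}$. Decomposing $Q_\delta$ accordingly gives $Q_\nu Q_\delta\in U$. Hence $Q_\lambda\in U$.
\end{proof}

\begin{theorem}\label{t:basis}
Let $\alpha=a/b$, and fix $n$ and $k$. The set
$$\{\hat P_\lambda:\ \lambda\vdash n,\ \rk(\lambda)=k,\ \ell(\lambda)=(k-1)a+1\}$$
spans $B_{n,k}$. If $\alpha=1/b$, it is a basis.
\end{theorem}

The theorem of Clifford and Stanley is the case $a=b=1$. For another example, take $\alpha=1/2$, $n=12$ and $k=2$. There are 40 shapes of rank 2, namely those with $\lambda_2\ge3$, and a basis for the span of their bottom functions is $\{\hat P_{93},\hat P_{84},\hat P_{75},\hat P_{66}\}$.

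\begin{proof}
Apply $\tau_k$ to Lemma~\ref{l:reduce} with $i=0$ to see that the set spans. If $a=1$ and $\ell(\lambda)=\rk(\lambda)=k$, then
\begin{equation}\label{e:h}
h_i(\lambda)=\lambda_i+(k+1-2i)b .
\end{equation}
By Theorem~\ref{t:lead} the members of the set then have distinct leading monomials, so they are linearly independent.
\end{proof}

\section{Dimension of the space spanned by the bottom functions}\label{s:dim}

Let $\rho_d(n,k)$ be the number of partitions of $n$ into $k$ parts, any two of which differ by at least $d$. Put $\rho_d(n)=\sum_k\rho_d(n,k)$. Subtracting $1+(k-i)d$ from the $i$th part shows that $\rho_d(n,k)$ also counts the partitions of $n-k-d\binom k2$ with at most $k$ parts.

\begin{theorem}\label{t:dim}
Let $\alpha=a/b$, $L=2ab+\min(a,b)-1$ and $M=ab+a+b-1$. Then
$$\rho_L(n,k)\le\dim B_{n,k}\le\rho_M(n,k).$$
\end{theorem}

For instance, $\alpha=3/2$ gives $L=13$ and $M=10$. For every rational $\alpha$ and fixed $k$, the theorem implies $\dim B_{n,k}\sim n^{k-1}/(k!\,(k-1)!)$.

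\begin{proof}
The dimension of $B_{n,k}$ is the number of distinct leading monomials of its nonzero elements. So Lemma~\ref{l:gap} gives the upper bound.

For the lower bound, let $\mu$ be counted by $\rho_L(n,k)$. By Theorem~\ref{t:lead} it suffices to find $\lambda$ with $h(\lambda)=\mu$. Conjugating shapes if necessary, assume $a\le b$. Put $\sigma_i=\mu_i-(k+1-2i)ab$. Then $\sigma_i-\sigma_{i+1}\ge a-1$, so $\lfloor\sigma_i/a\rfloor\ge\lceil\sigma_{i+1}/a\rceil$. Splitting each $\sigma_i$ into $a$ rows, as nearly equal as possible, therefore gives a partition $\lambda$ made of $k$ successive blocks of $a$ rows. As $\sigma_k>(k-1)ab$, each of these rows has length at least $(k-1)b$. The $i$th thick hook thus has $\sigma_i-(i-1)ab$ squares in the $i$th block and $(k-i)ab$ squares below it. Its size is $\mu_i$.
\end{proof}

The spaces $B_{n,k}$ lie in different degrees, so their sum is direct. Let $\beta_n$ be the dimension of the span of all $\hat P_\lambda$ with $\lambda\vdash n$.

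\begin{corollary}
Let $\alpha>0$ be real. If $\alpha$ or $1/\alpha$ is an integer $b$, then $\beta_n=\rho_{2b}(n)$, that is,
$$1+\sum_{n\ge1}\beta_nx^n=\sum_{k\ge0}\frac{x^{bk(k-1)+k}}{(1-x)(1-x^2)\cdots(1-x^k)} .$$
For any other $\alpha$, there is no $d$ such that $\beta_n=\rho_d(n)$ for all $n$.
\end{corollary}

For zonal polynomials the sequence $\beta_n$ begins
$$1,1,1,1,1,2,2,3,3,4,4,5,5,6,7,8,9,11,12,14 .$$

\begin{proof}
If $\min(a,b)=1$, then $L=M=2\max(a,b)$, which proves the first assertion.

Conversely, suppose $\beta_n=\rho_d(n)$ for all $n$. Then $\beta_n$ is not always 1, so $\alpha=a/b$ is rational. The least $n$ with $\beta_n>1$ is the size $(a+1)(b+1)=M+2$ of the smallest shape of rank 2. Hence $d=M$, and the upper bound of Theorem~\ref{t:dim} is attained for all $n$ and $k$. Since $\rho_M(3M+3,3)=1$, some partition of $3M+3$ has rank 3. This says that $(2a+1)(2b+1)\le3M+3$, or $(a-1)(b-1)\le0$.
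\end{proof}

\section{$j$-bottom functions}\label{s:j}

\emph{For the rest of the paper $\alpha=1/b$, so that $t=q^b$.} Following \cite{CS}, define the \emph{$j$-bottom function} of a shape $\lambda$ of rank $k$ by $\hat P^j_\lambda=\tau_{k+j-1}P_\lambda$.

Now $1/\theta_r=1+q^r+\cdots+q^{(b-1)r}$. So the homomorphism in (\ref{e:ideal}) sends $g(z)$ to
$$\prod_{l=1}^{(k-1)b}(1-y_lz)\Big/\prod_{i=1}^{k-1}\prod_{s=0}^{b-1}(1-q^sx_iz).$$
Over $\mathbb{C}$, the numerator is an arbitrary polynomial of degree at most $(k-1)b$ with constant term 1. Regard $f\in\Lambda$ as a polynomial in the $g_r$. Then $f\in I_k$ if and only if $f$ vanishes at $g(z)=1+u(z)$ for every complex series
\begin{equation}\label{e:u}
u(z)=\frac{A(z)}{\prod_{i=1}^{k-1}\prod_{s=0}^{b-1}(1-q^sx_iz)},\qquad A(0)=0,\quad\deg A\le(k-1)b,
\end{equation}
with $A$ a polynomial.

\begin{lemma}\label{l:homog}
The ideal $I_k$ is homogeneous for the grading in which each $g_r$ $(r\ge1)$ has degree 1. For $d\ge k$, the $\tau_dP_\lambda$ with $\rk(\lambda)\ge k$ and $\ell(\lambda)\le d$ form a basis of $\tau_dI_k$.
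\end{lemma}

\begin{proof}
The set of series (\ref{e:u}) is closed under multiplication by scalars, which gives the first assertion. Let $G_d$ be the span of the $g_\mu$ with $\ell(\mu)\le d$. Then $I_k=(I_k\cap G_d)\oplus(I_k\cap\m^{d+1})$, so $\tau_d$ maps $I_k\cap G_d$ isomorphically onto $\tau_dI_k$. By Lemma~\ref{l:hook}, $G_d$ is spanned by the $P_\lambda$ with $\ell(\lambda)\le d$.
\end{proof}

\begin{theorem}\label{t:j}
Let $B^j_{n,k}$ be the span of the $\hat P^j_\lambda$ with $\lambda\vdash n$ and $\rk(\lambda)=k$. Put $d=k+j-1$ and $N=k(b+1)$.
\begin{enumerate}
\item[(a)] If $j\le kb+1$, then $B^j_{n,k}=\tau_d(I_k\cap\Lambda^n)$, and a basis is
$$\{\tau_dP_\lambda:\ \lambda\vdash n,\ \rk(\lambda)\ge k,\ \ell(\lambda)\le d\}.$$
\item[(b)] If $j=kb+1+r$ with $r\ge0$, then as $n\to\infty$,
$$\dim B^j_{n,k}=\binom{N}{\min(r,k)}\frac{n^{N-1}}{N!\,(N-1)!}+O(n^{N-2}).$$
In particular, when $j>kb+1$ the conclusion of (a) fails for all large $n$.
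\end{enumerate}
\end{theorem}

For example, take Schur functions with $n=9$, $k=2$ and $j=3$. The 20 shapes of rank 2 give a space of dimension 14, the number of partitions of 9 that have at most four parts and are not hooks.

\begin{proof}
(a) Use Lemma~\ref{l:reduce} with $i=j-1$. The shapes listed there have $\lambda_{k+1}\le kb$, so their rank is exactly $k$. Hence $\tau_d(I_k\cap\Lambda^n)=B^j_{n,k}$, and Lemma~\ref{l:homog} gives the basis.

(b) Here $d=N+r$. Let $H$ be the span of the $P_\lambda$ with $\lambda\vdash n$ and $\rk(\lambda)\le k$. A shape of rank less than $k$ is determined by its first $k-1$ rows and first $(k-1)b$ columns, so there are $O(n^{N-2})$ such shapes. It therefore suffices to estimate $\dim\tau_dH$.

For $s\ge1$, scale $g_s$ and $e_s$ to functions $\bar g_s$ and $\bar e_s$ in which $p_s$ has coefficient 1. Put $\bar g_0=\bar e_0=1$ and $\Delta_s=\bar g_s-\bar e_s\in\m^2$. Each $p_ip_{s-i}$ has positive coefficient in $\bar g_s$ and negative coefficient in $\bar e_s$, so it occurs in $\Delta_s$. By Lemma~\ref{l:hook}, $H$ is spanned by the products
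\begin{equation}\label{e:incl}
\prod_{i\in S}\bar g_{\kappa_i}\prod_{i\notin S}\bar e_{\kappa_i}=\sum_{T\subseteq S}E_{\kappa,T},
\qquad E_{\kappa,T}=\prod_{i\in T}\Delta_{\kappa_i}\prod_{i\notin T}\bar e_{\kappa_i},
\end{equation}
where $\kappa=(\kappa_1,\ldots,\kappa_N)\vdash n$ (zero parts allowed) and $S$ is a $k$-subset of $\{1,\ldots,N\}$.

Call $\kappa$ \emph{generic} if $\kappa_N\ge2$, and if $|\kappa_i-\kappa_l|>4$ and $|\kappa_i-2\kappa_l|>4$ whenever $i\ne l$. There are $n^{N-1}/(N!\,(N-1)!)+O(n^{N-2})$ generic $\kappa$. There are $O(n^{N-2})$ others, which we may discard.

For generic $\kappa$, the lowest degree in $E_{\kappa,T}$ is $N+|T|$. The smallest monomial of that degree is obtained from $p_\kappa$ by replacing $p_{\kappa_i}$ with $p_{\lceil\kappa_i/2\rceil}p_{\lfloor\kappa_i/2\rfloor}$ for each $i\in T$. Two of its subscripts differ by at most 1 exactly when they come from the same $\kappa_i$. So this monomial determines $\kappa$ and $T$. It follows that the $\tau_dE_{\kappa,T}$ with $\kappa$ generic and $|T|\le r$ are linearly independent, while those with $|T|>r$ vanish.

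By (\ref{e:incl}), each generic $\kappa$ therefore contributes to the dimension the rank of the inclusion matrix whose rows are the sets $T$ with $|T|\le r$ and whose columns are the $k$-sets $S$. Put $s=\min(r,k)$. Rows with $|T|>s$ are zero, and a row with $|T|<s$ is proportional to the sum of the rows of the $s$-sets containing $T$. By Gottlieb's theorem \cite{Go}, the inclusion matrix of $s$-subsets against $k$-subsets of an $N$-set has rank $\binom Ns$ when $s\le k\le N-s$. This applies since $N\ge2k$, and proves the formula.

Finally, the set in (a) has size of order $n^{d-1}$, and $d>N$ when $r>0$.
\end{proof}

\section{A divisibility condition for bottom functions}\label{s:cond}

Let $f\in\Lambda^n$ have all its terms of degree $k$. Write $f=\sum c_{r_1\ldots r_k}\tilde p_{r_1}\cdots\tilde p_{r_k}$, with coefficients symmetric in the indices. The \emph{symbol} of $f$ is the symmetric polynomial
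$$F(w_1,\ldots,w_k)=\sum c_{r_1\ldots r_k}w_1^{r_1-1}\cdots w_k^{r_k-1},$$
which is homogeneous of degree $n-k$. This device comes from the functional models of Feigin and Stoyanovsky \cite{FS}. Put
$$D_1(x,y)=\prod_{s=0}^{b-1}(x-q^sy)(y-q^sx),$$
and define $b^*$ and a polynomial $D_2$ of degree $2b^*$ by
$$\begin{array}{lll}
b^*=2b-1,&D_2(x,y)=D_1(x,y)^2/(x-y)^2&\text{if }t<1,\\[3pt]
b^*=\lfloor3b/2\rfloor,&D_2(x,y)=(x-y)^{2b^*}&\text{if }t=1.
\end{array}$$

\begin{theorem}\label{t:symbol}
For $j=1,2$, we have $f\in I_k+\m^{k+j}$ if and only if $F$ is divisible by $\prod_{i<l}D_j(w_i,w_l)$. In particular, the case $j=1$ characterizes the elements of $B_{n,k}$.
\end{theorem}

For example, if $\alpha=1/2$ and $t=1$, then $\hat P_{33}$ is proportional to $2\tilde p_5\tilde p_1-8\tilde p_4\tilde p_2+6\tilde p_3^2$, whose symbol is $(w_1-w_2)^4$.

\begin{proof}
We may assume $k\ge2$ and $F\ne0$. By symmetry, the divisibility condition says just that $D_j(w_1,w_2)$ divides $F$.

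For power series $u_i(z)$ without constant term, define the symmetric multilinear form
$$F[u_1,\ldots,u_k]=\sum c_{r_1\ldots r_k}\prod_i[z^{r_i}]u_i .$$
With $g=1+u$ we have
$$f=F[\log g,\ldots,\log g]=F[u,\ldots,u]-\frac k2F[u^2,u,\ldots,u]+\cdots .$$
Since $I_k$ is homogeneous in the $g_r$, we have $f\in I_k+\m^{k+j}$ exactly when the first $j$ terms on the right vanish on all the series (\ref{e:u}). It is enough to take the $x_i$ generic.

Put $v_x=1/(z^{-1}-x)=\sum_{r\ge1}x^{r-1}z^r$. Inserting $v_x^{i+1}$ in a slot amounts to differentiating $F$ a total of $i$ times in the corresponding variable, dividing by $i!$, and evaluating at $x$. Let $U_x$ be the span of $v_x,v_{qx},\ldots,v_{q^{b-1}x}$ if $t<1$, and of $v_x,v_x^2,\ldots,v_x^b$ if $t=1$. By partial fractions in $z^{-1}$, the series (\ref{e:u}) are the sums $u=u_1+\cdots+u_{k-1}$ with $u_i\in U_{x_i}$. For the same reason, $u_iu_l\in U_{x_i}+U_{x_l}$ when $i\ne l$.

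Write $F\{u,u'\}=F[u,u',v_{w_3},\ldots,v_{w_k}]$. If this polynomial in $w_3,\ldots,w_k$ is zero, then $F[u,u',\ldots]=0$ whatever the other arguments are. Consider the following conditions, imposed for generic $x$ and all $u,u'\in U_x$:
$$\text{(A)}\quad F\{u,u'\}=0,\qquad\qquad\text{(B)}\quad F\{u^2,u\}=0 .$$

Condition (A) implies $F[u,\ldots,u]=0$, since each term of the expansion repeats some $u_i$. For the converse, take
\begin{equation}\label{e:test}
u=\xi_1u_1+\xi_2v_{x_2}+\cdots+\xi_{k-1}v_{x_{k-1}} .
\end{equation}
The coefficient of $\xi_1^2\xi_2\cdots\xi_{k-1}$ gives $F\{u_1,u_1\}=0$, and (A) follows by polarization.

When (A) holds, the cross terms $u_iu_l$ of $u^2$ contribute nothing, and
$$F[u^2,u,\ldots,u]=(k-1)!\sum_iF[u_i^2,u_1,\ldots,u_{k-1}].$$
This vanishes if (B) holds. Conversely, if it always vanishes, substituting (\ref{e:test}) and taking the coefficient of $\xi_1^3\xi_2\cdots\xi_{k-1}$ gives (B). So $j=1$ corresponds to (A), and $j=2$ to (A) and (B) together.

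\emph{Case $t<1$.} Condition (A) says that $F$ is divisible by $w_1-q^sw_2$ for all $|s|<b$. By symmetry the factor $w_1-w_2$ then occurs twice, so (A) means $D_1\mid F$. Assume this, and let $u=\sum_i\xi_iv_{q^ix}$. Then $u^2\equiv\sum_i\xi_i^2v_{q^ix}^2$ modulo $U_x$, so
$$F\{u^2,u\}=\sum_{i,l=0}^{b-1}\xi_i^2\xi_l\,\frac{\partial F}{\partial w_1}(q^ix,q^lx,w_3,\ldots,w_k).$$
Thus (B) says that each factor $w_1-q^sw_2$ with $|s|<b$ occurs at least twice, that is, $D_2\mid F$.

\emph{Case $t=1$.} Write $F=(w_1-w_2)^mR$ with $m$ maximal. By symmetry $m$ is even. Then $F\{v_x^{i+1},v_x^{l+1}\}$ is zero for $i+l<m$, and equals $(-1)^l\binom mlR(x,x,w_3,\ldots,w_k)\ne0$ for $i+l=m$. So (A) holds if and only if $m\ge2b$. Moreover (B) holds if $m>3b-2$, which for even $m$ means $m\ge2b^*$.

It remains to show that (B) fails when $2b\le m\le3b-2$. Here $b\ge2$, so $m\ge4$. Polarizing (B) gives
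$$F\{u'u'',u\}+F\{uu'',u'\}+F\{uu',u''\}=0 .$$
Take for $u,u',u''$ the powers $v_x^{n_i+1}$, where $0\le n_i<b$ and $n_1+n_2+n_3=m-1$. We obtain
$$\sum_{i=1}^3(-1)^{n_i}\binom m{n_i}=0 .$$
If $b$ is even, or if $m\le3b-5$, all three $n_i$ can be chosen odd, and the sum is negative. Otherwise $b$ is odd and $m=3b-3$. The choice $(b-1,b-1,b-2)$ then gives $2\binom m{b-1}-\binom m{b-2}>0$. In both cases (B) fails.
\end{proof}

\section{2-bottom functions}\label{s:two}

The spaces $B^2_{n,k}$ for different $k$ overlap. Theorem~\ref{t:symbol} lets us determine their sum.

\begin{theorem}
Let $\alpha=1/b$. The span of all $\hat P^2_\lambda$ with $\lambda\vdash n$ has a basis consisting of
\begin{enumerate}
\item[(i)] the $\hat P^2_\lambda$ with $\ell(\lambda)\le\rk(\lambda)+1$, and
\item[(ii)] the $\hat P_\lambda$ with $\ell(\lambda)=\rk(\lambda)$ and $\lambda_i-\lambda_{i+1}<2(b^*-b)$ for some $i<\ell(\lambda)$.
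\end{enumerate}
Its dimension is
$$\#\{\lambda\vdash n:\ \ell(\lambda)\le\rk(\lambda)+1\}+\rho_{2b}(n)-\rho_{2b^*}(n).$$
\end{theorem}

If $b=1$, then $b^*=1$ and family (ii) is empty, so the statement reduces to \cite[Conjecture 6.1]{CS}. If $b\ge2$, family (ii) is nonempty for every $n\ge2b+2$. For example, when $b=2$ and $n=6$ the basis is $\{\hat P^2_6,\hat P^2_{51},\hat P^2_{42},\hat P^2_{33},\hat P_{33}\}$. For $b\ge3$ the Jack and Macdonald cases have different values of $b^*$, although their spaces of bottom functions have the same dimension.

\begin{proof}
Write $B_k=B_{n,k}$, $W_k=B^2_{n,k}$ and $W=\sum_{k\ge1}W_k$. By Theorem~\ref{t:j}(a), $W_k=\tau_{k+1}(I_k\cap\Lambda^n)$. Hence $B_{k+1}\subseteq W_k$ and $B_1\subseteq W_1$, so $W$ contains every $B_k$. The part of degree $k$ of an element of $W_k$ lies in $B_k$. Let $C_k$ be the space of parts of degree $k+1$ of elements of $W_k$. It contains $B_{k+1}$, and therefore
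$$W=B_1\oplus C_1\oplus C_2\oplus\cdots .$$
The kernel $K_k$ of the projection $W_k\to C_k$ consists of the elements of $\Lambda^n$ that have all terms of degree $k$ and lie in $I_k+\m^{k+2}$. By Theorem~\ref{t:symbol}, $\dim K_k=\rho_{2b^*}(n,k)$. By Lemma~\ref{l:homog} and (\ref{e:h}),
$$\dim W_k=\rho_{2b}(n,k)+\#\{\lambda\vdash n:\ \ell(\lambda)=k+1,\ \rk(\lambda)\ge k\}.$$
Summing $\dim W_k-\dim K_k$ over $k$, and adding $\dim B_1=1$ for the shape $(n)$, gives the stated dimension.

By (\ref{e:h}), family (ii) has $\rho_{2b}(n,k)-\rho_{2b^*}(n,k)$ members of rank $k$. So (i) and (ii) together have $\dim W$ members, and it suffices to show that their span $W'$ contains every $W_k$.

The leading monomial of a product of symbols is the product of their leading monomials. By Theorem~\ref{t:symbol}, the leading monomial $p_\mu$ of a nonzero element of $K_k$ therefore has all gaps $\mu_i-\mu_{i+1}$ at least $2b^*$. The members of (ii) of rank $k$ have distinct leading monomials, each with some gap less than $2b^*$. Comparing dimensions, they span a complement of $K_k$ in $B_k$.

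Now use downward induction on $k$, starting from $B_k=0$ for large $k$. Suppose $B_{k+1}\subseteq W'$. By Lemma~\ref{l:homog}, $W_k$ is spanned by $B_{k+1}$ and the members of (i) of rank $k$. Thus $K_k\subseteq W_k\subseteq W'$. By the previous paragraph $B_k\subseteq W'$, which completes the induction.
\end{proof}

\end{document}
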